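\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{subsec}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{para}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\HAQ}{H_{\mathrm{AQ}}}
\newcommand{\CBW}{C_{\mathrm{BW}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
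\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\title[Optimal models for Andr\'e-Quillen cohomology]
{Optimal Models for the Andr\'e-Quillen Cohomology of an $(\infty,1)$-Category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We characterize the comonads on $n$-track categories, and on simplicial categories, which compute Andr\'e-Quillen cohomology through any given degree. We also show that no higher cells are needed: in all degrees and for all coefficients, the cohomology of an $(\infty,1)$-category is that of an explicit ordinary category with the same objects.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

The homotopy category of an $(\infty,1)$-category records only the components of its mapping spaces. The remaining information can be recovered one Postnikov section at a time. For a simplicial category with object set $\cO$, the higher stages are governed by classes in the $(\mathcal S,\cO)$-cohomology of Dwyer, Kan, and Smith \cite{DKS}. Harpaz, Nuiten, and Prasma \cite{HNP} later developed a version with coefficients in parametrized spectra. Following \cite{BP24}, we speak of \emph{Andr\'e-Quillen cohomology}, and write $\HAQ^*(X;M)$ for the groups of \cite{DKS}.

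These groups are defined as homotopy classes of maps, and one would like to compute them algebraically. Blanc and Paoli \cite{BP19,BP24} proposed doing so in two steps. First, one passes to an \emph{$n$-track category}, that is, a category enriched in weakly globular $n$-fold groupoids. This retains the cohomology in degrees $\le n$. Second, one resolves the $n$-track category $X$ by a comonad $\cK$, and forms
\[
H^s_{\cK}(X;M)~:=~\pi^s\Hom(\cK_\bullet X,M).
\]
Theorem A of \cite{BP24} asserts that a certain comonad computes Andr\'e-Quillen cohomology. Its precise form is an isomorphism
\begin{equation}\tag{$*$}\label{eqbp}
\HAQ^{s+1}(X;M)~\cong~H^s_{\mathrm{Alg}}(S(X);M)\qquad(s>1),
\end{equation}
where $S(X)$ is a suitable replacement for $X$, and the right side is comonad cohomology with coefficients in an Eilenberg-Mac~Lane object built from $M$.

Here we determine how much each of the two steps requires. For the second, we characterize all comonads that work. The cells of an $n$-track category have multidegrees $(j_1,\dots,j_n)$, and the answer depends on the total degree $j_1+\dots+j_n$.

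\begin{thma}
Let $\cK$ be any comonad on the category of $n$-track categories, or of simplicial categories, with object set $\cO$. For $0\le N\le\infty$ the following are equivalent:
\begin{itemize}
\item[(i)] $H^s_{\cK}(X;M)$ and $\HAQ^s(X;M)$ are isomorphic groups, for all $X$, all modules $M$, and all $s\le N$.
\item[(ii)] For all $X$, the counit $\cK X\to X$ is surjective on cells of total degree $\le N+1$, and $\HAQ^s(\cK X;-)=0$ for $1\le s\le N$.
\end{itemize}
In that case there are natural isomorphisms in \emph{(i)}. For each $N$ there is such a comonad whose projective objects are projective for all the others.
\end{thma}
\noindent See Theorem \ref{tclass} and Corollary \ref{cgrid} below.

In the first step, $n$ grows with the degree to be computed. We show that one may take $n=0$ for all degrees at once.

\begin{thmb}
To each simplicial category or $n$-track category $X$ one can functorially assign ordinary categories $W_mX$ $(1\le m\le\omega)$ with the same objects as $X$, and to each module $M$ a natural system on $W_mX$, so that
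\[
\HAQ^s(X;M)~\cong~\HAQ^s(W_mX;M)\qquad\text{for all }s<m.
\]
For finite $m$ this range is sharp, and $W_mX$ is finite when $X$ is finite in each degree. For $m=\omega$, the classical free-category comonad applied to $W_\omega X$ thus computes $\HAQ^*(X;M)$ in every degree. Moreover, $X$ is a localization of $W_\omega X$, and the two have the same cohomology with coefficients in any parametrized spectrum over $X$.
\end{thmb}
\noindent See Corollary \ref{cord} and Theorem \ref{tloc}. If the model is required to keep the homotopy category, then $n$ cannot be lowered at all (Remark \ref{rsharp}).

The two theorems are linked by comonads $\cK_m$ whose cohomology is exactly that of $W_m$. The comonad of \cite{BP24} is $\cK_1$. It does not satisfy (ii) for $N\ge1$, and the assertion \eqref{eqbp} needs correction.

\begin{thmc}
Suppose that $\cO$ has at least two elements. For every $n\ge1$ and $s>1$ there is an $n$-track category for which \eqref{eqbp} fails. On the other hand, for every $X$ and $s\ge0$ there is a natural isomorphism $H^s_{\cK_1}(W_\omega X;M)\cong\HAQ^s(X;M)$.
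\end{thmc}
\noindent See Corollaries \ref{cfail} and \ref{crescue}. None of our proofs uses the comparison theorems of \cite{BP19,BP24}.

The implication (ii)$\Rightarrow$(i) in Theorem A is an argument of a familiar kind, going back to Barr and Beck \cite{BaBe} and Quillen \cite[II, \S5]{Qu}; the main point is the converse. Our cochains are built from those of Baues and Wirsching \cite{BW}, whose relation to $(\mathcal S,\cO)$-cohomology was established in \cite{BaBl} for ordinary categories and in \cite{BP11} for track categories. That every $(\infty,1)$-category is a localization of an ordinary category with \emph{more} objects is due to Dwyer and Kan \cite{DK87}; see also \cite{BK,Bl}. For a connected $\infty$-groupoid one object suffices, by McDuff \cite{Mc} and Fiedorowicz \cite{Fi}; see also \cite{CHL}. The category $W_mX$ is a variant of the Grothendieck construction, and our treatment of it is modelled on Thomason's \cite{Th}.

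\begin{para}{Notations and conventions}
We fix a nonempty set $\cO$. An \emph{$\cO$-category} or \emph{$\cO$-graph} has object set $\cO$, and maps between them are the identity on $\cO$. We write $F$ for the free category functor, and $N_pC$ for the set of composable $p$-tuples in $C$. Multi-indices $J=(j_1,\dots,j_n)$ are ordered componentwise, and $|J|=\sum j_i$. The homotopy type of a multisimplicial set is that of its diagonal. The symbol $\omega$ is larger than every integer, and $[\omega]=\{0,1,2,\dots\}$. Multi-indices are finite unless we say otherwise.
\end{para}

\begin{para}{Organization}
Section \ref{sback} recalls $n$-track categories and describes the free objects we use. Section \ref{smod} treats modules and cochains. Theorems A, B, and C are proved in Sections \ref{scom}, \ref{sord}, and \ref{sbp}, respectively.
\end{para}

\section{Background}\label{sback}

An \emph{$n$-fold simplicial $\cO$-category} $Y$ is a functor $J\mapsto Y_J$ from $(\Delta^{\mathrm{op}})^n$ to $\cO$-categories, or equivalently an $\cO$-category enriched in $n$-fold simplicial sets. The morphisms of $Y_J$ are its \emph{$J$-cells}.

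We identify an $n$-fold groupoid with its multinerve. The $n$-track categories then form a full subcategory of the $n$-fold simplicial $\cO$-categories. For weak globularity see \cite{BP14,Pa}. We only need to know that the following $n$-fold groupoids are weakly globular:
\begin{itemize}
\item[(a)] a groupoid placed in the first direction, and constant in the others;
\item[(b)] a \emph{homotopically discrete} one. This means that all groupoids in the last direction are equivalence relations, and that their quotients form a homotopically discrete $(n-1)$-fold groupoid (a set, if $n=1$).
\end{itemize}

Throughout, $\cT$ denotes either the category of $n$-track categories with object set $\cO$, for some $n\ge1$ (the \emph{track case}), or the category of all simplicial $\cO$-categories (the \emph{simplicial case}, where we put $n=1$).

\begin{definition}
For $0\le j\le\omega$, let $P[j]$ be the nerve of the indiscrete groupoid on $[j]$ in the track case, and the nerve of the ordered set $[j]$ in the simplicial case. A \emph{grid} is an external product
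\[
P[J]~=~P[j_1]\boxtimes\dots\boxtimes P[j_n].
\]
\end{definition}

Grids are contractible. A map $P[J']\to P[J]$ is an $n$-tuple of functions $[j'_i]\to[j_i]$, order-preserving in the simplicial case. For finite $J$, such a map has a section if and only if all $n$ functions are surjective. The cells of $P[J]$ which fail to be surjective in some coordinate form a subobject $\partial P[J]$.

We apply $F$ degreewise to $\cO$-graphs of $n$-fold simplicial sets. We write $F_{ab}R$ for the free category on the graph which is $R$ at $(a,b)$ and empty elsewhere. Here $a=b$ is allowed.

\begin{lemma}\label{lgrid}
\begin{itemize}
\item[(a)] For $X\in\cT$, evaluation at the tautological $J$-cell gives a bijection $\Hom(F_{ab}P[J],X)\cong X_J(a,b)$.
\item[(b)] If every $\Gamma(a,b)$ is a disjoint union of grids, possibly infinite, then $F\Gamma\in\cT$.
\item[(c)] If $|J|\ge1$, then $\widetilde H^{|J|-1}(\partial P[J];\FF_2)\cong\FF_2$.
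\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) are clear in the simplicial case. A functor from the indiscrete groupoid on $[j]$ to a groupoid is the same as a string of $j$ composable arrows. Applying this in each direction gives (a) in the track case. The mapping objects of $F\Gamma$ are disjoint unions of finite products of grids. Each such product is an external product of nonempty indiscrete groupoids, so these mapping objects are homotopically discrete. This gives (b).

For $j\ge1$, $\partial P[j]$ is the union of the $j+1$ subobjects obtained by omitting a vertex. Their total intersection is empty and all other intersections are contractible, so $\partial P[j]\simeq S^{j-1}$. Also $\partial P[0]=\emptyset$. Thus $H^*(P[j],\partial P[j];\FF_2)$ is $\FF_2$, concentrated in degree $j$. By the K\"unneth formula $H^*(P[J],\partial P[J];\FF_2)$ is $\FF_2$ in degree $|J|$, and (c) follows.
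\end{proof}

\section{Modules and cochains}\label{smod}

We now describe the coefficients, and a cochain complex with which comonad cohomology can be compared.

\begin{definition}
A \emph{natural system} on a category $C$ consists of abelian groups $M(f)$, one for each morphism, with homomorphisms $M(f)\to M(gfh)$, $x\mapsto g\cdot x\cdot h$, which are associative and unital. A \emph{derivation} is a family $d(f)\in M(f)$ with $d(gf)=g\cdot d(f)+d(g)\cdot f$.

A \emph{module} over an $n$-fold simplicial $\cO$-category $Y$ consists of a natural system $M$ on each $Y_J$, together with isomorphisms $\theta^*\colon M(f)\to M(\theta^*f)$ for the simplicial operators $\theta$. These must be functorial in $\theta$ and compatible with the actions.
\end{definition}

Thus a module is a local coefficient system on each mapping space, with compatible left and right actions. In other words, it is a module over the fundamental track category, as in \cite{DKS}. The pairs $(f,x)$ with $x\in M(f)$, composed by
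\[
(g,y)(f,x)~=~(gf,\ g\cdot x+y\cdot f),
\]
form an abelian group object over $Y$, also denoted by $M$. For a map $Y'\to Y$ and any abelian group object $E$ over $Y$, we write $\Hom(Y',E)$ for the group of lifts $Y'\to E$. We suppress pullbacks of coefficients from the notation.

\begin{para}{Andr\'e-Quillen cohomology}\label{saq}
Let $Z\to\diag Y$ be the standard free resolution of \cite{DK80}. By definition, $\HAQ^s(Y;M)$ is the group of homotopy classes of maps over $\diag Y$ from $Z$ to the Eilenberg-Mac~Lane object $E(M,s)$. The $j$-simplices of $E(M,s)$ over $f$ are the normalized $s$-cocycles on $\Delta[j]$ with values in $M(f)$. So a map $Z\to E(M,s)$ is a normalized $s$-cocycle on the mapping spaces of $Z$ which is a derivation of $Z_s$, and homotopies correspond to coboundaries of derivations. This gives the usual description
\[
\HAQ^s(Y;M)~=~\pi^s\Der(Z_\bullet;M).
\]
For an ordinary category, this is the cohomology of the free-category comonad.
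\end{para}

\begin{para}{The cochain complex}
For a natural system $M$ on a small category $C$, the Baues-Wirsching complex is
\[
\CBW^p(C;M)~=~\prod_{(f_1,\dots,f_p)\in N_pC}M(f_1\cdots f_p),
\]
with $\CBW^0=\prod_aM(1_a)$. Its differential is the alternating sum of the cofaces, the two outer ones using the actions. Put $B^p(C;M):=\CBW^{p+1}(C;M)$ for $p\ge0$, so that $H^0B^*=\Der(C;M)$. A free category has vanishing Baues-Wirsching cohomology in degrees $\ge2$, for every natural system \cite[\S6]{BW}. Hence $H^pB^*(C;M)=0$ for $p>0$ when $C$ is free.

For a module $M$ over $Y$, the complexes $B^*(Y_J;M)$ are cosimplicial in each $j_i$, by means of the inverses of the maps $\theta^*$. Let
\[
C^*(Y;M)~:=~\Tot_JB^*(Y_J;M).
\]
We call $B^*(Y_J;M)$ its \emph{$J$-th column}, and use the same term for other complexes totalized over $J$. All our multicomplexes are nonnegatively graded in each direction.
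\end{para}

\begin{lemma}\label{lcochain}
\begin{itemize}
\item[(a)] A map $Y'\to Y$ which is a weak equivalence on all mapping spaces induces a quasi-isomorphism $C^*(Y;M)\to C^*(Y';M)$.
\item[(b)] If $Y=F\Gamma$, the inclusion of the derivations
\[
\prod_{a,b}C^*(\Gamma(a,b);M)~\longrightarrow~C^*(Y;M)
\]
is a quasi-isomorphism on each column. The source consists of ordinary cochains with local coefficients.
\item[(c)] $H^sC^*(Y;M)\cong\HAQ^s(Y;M)$ naturally, and $H^0C^*(Y;M)=\Hom(Y,M)$.
\end{itemize}
\end{lemma}

\begin{proof}
For fixed $p$, $\Tot_JB^p(Y_J;M)$ is the cochain complex of the $n$-fold simplicial set $N_{p+1}Y$ with local coefficients. Since $N_{p+1}Y$ is a disjoint union of finite products of mapping spaces, (a) follows. Part (b) holds because $Y_J$ is free and $\Der(Y_J;M)=\prod_{x\in\Gamma_J}M(x)$.

For (c), the Eilenberg-Zilber theorem, part (a), and the freeness of each $Z_j$ give quasi-isomorphisms
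\[
C^*(Y;M)~\simeq~C^*(\diag Y;M)~\longrightarrow~C^*(Z;M)~\longleftarrow~\Der(Z_\bullet;M).
\]
Finally, a $0$-cocycle is a derivation of $Y_{(0,\dots,0)}$ which is invariant under transport along edges. It extends uniquely to a section of $M\to Y$.
\end{proof}

\begin{lemma}\label{lcolumn}
Suppose that a map of multicomplexes is a quasi-isomorphism on the $J$-th column whenever $|J|\le t$. Then on total cohomology it is bijective in degrees $<t$ and injective in degree $t$.
\end{lemma}

\begin{proof}
The columns with $|J|>t$ form a subcomplex concentrated in degrees $>t$. Passing to the quotient is therefore bijective on $H^s$ for $s<t$, and injective on $H^t$. The induced map of quotients is a quasi-isomorphism.
\end{proof}

\section{Comonad resolutions}\label{scom}

Let $(\cK,\varepsilon,\delta)$ be an arbitrary comonad on $\cT$. Let $\cK_\bullet X\to X$ be the associated augmented simplicial object, with $\cK_sX=\cK^{s+1}X$. For any abelian group object $E$ over $X$ in $n$-fold simplicial $\cO$-categories, put $H^s_\cK(X;E)=\pi^s\Hom(\cK_\bullet X,E)$. An object $Y$ is \emph{projective} (for $\cK$) if $\varepsilon\colon\cK Y\to Y$ has a section. Every $\cK X$ is projective. The first two parts of the next lemma are standard (cf.\ \cite{BaBe}).

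\begin{lemma}\label{lproj}
\begin{itemize}
\item[(a)] If $Y$ is projective, then $\Hom(Y,\cK_\bullet X)\to\Hom(Y,X)$ is a weak equivalence for every $X$.
\item[(b)] If $Y$ is projective, then $H^0_\cK(Y;E)=\Hom(Y,E)$ and $H^s_\cK(Y;E)=0$ for $s>0$.
\item[(c)] The counit is surjective on $J$-cells for all $X$ if and only if $F_{ab}P[J]$ is projective for all $a,b$.
\end{itemize}
\end{lemma}

\begin{proof}
For $Y=\cK Y'$, extra degeneracies are given by $f\mapsto\cK(f)\delta$ in (a), and by the maps $\cK^{s+1}\delta$, which lie over $Y$, in (b). Any projective $Y$ is a retract of $\cK Y$, and both statements pass to retracts.

For (c), use Lemma \ref{lgrid}(a). A lift of the tautological cell of $F_{ab}P[J]$ is a section $\sigma$ of its counit. Given $\sigma$, any cell $f\colon F_{ab}P[J]\to X$ lifts to $\cK(f)\sigma$.
\end{proof}

For a module $M$ over $X$, let $T^*(X;M):=\Tot_sC^*(\cK^{s+1}X;M)$. The augmentation and the inclusion of $0$-cocycles give natural cochain maps
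\[
C^*(X;M)~\xrightarrow{\ \alpha\ }~T^*(X;M)~\xleftarrow{\ \beta\ }~\Hom(\cK_\bullet X,M).
\]
The following proposition is the main step towards Theorem A.

\begin{proposition}\label{pdescent}
For $0\le N\le\infty$ the following are equivalent:
\begin{itemize}
\item[(1)] For all $X$, the counit is surjective on $J$-cells whenever $|J|\le N+1$.
\item[(2)] For all $X$ and $M$, $\alpha$ induces isomorphisms in degrees $\le N$.
\item[(3)] For all $X$, $M$, and $s\le N$, the groups $H^sT^*(X;M)$ and $\HAQ^s(X;M)$ are isomorphic.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that the counit is always surjective on $J$-cells. By Lemma \ref{lproj}(a,c), $(\cK_\bullet X)_J\to X_J$ is then a weak equivalence on all mapping spaces. By Lemma \ref{lcochain}(a), $\alpha$ is a quasi-isomorphism on the $J$-th column. So (1) implies (2), by Lemma \ref{lcolumn}. Clearly (2) implies (3).

Assume (3). We prove by induction on $t=|J|\le N+1$ that $X:=F_{ab}P[J]$ is projective. The cells of $X$ are words in the cells of $P[J]$, and the words of length zero are the identities. Define a module by $M(f)=\FF_2$ if $f$ has length one, and $M(f)=0$ otherwise, with non-identity cells acting by zero. By Lemma \ref{lcochain}(b,c), $\HAQ^*(X;M)=H^*(P[J];\FF_2)$. So by (3), in degrees $\le N$ the complex $T^*(X;M)$ has the mod $2$ cohomology of a point.

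Suppose that $X$ is not projective. Then every cell of length one in the image of $\varepsilon\colon\cK X\to X$ lies in $\partial P[J]$. Indeed, any other cell is a split epimorphism $P[J']\to P[J]$. Composing a lift $P[J']\to(\cK X)(a,b)$ with a splitting would yield a section of $\varepsilon$.

If $t=0$, then $\partial P[J]$ is empty, so $T^0(X;M)=0$, a contradiction.

Let $t\ge1$. For a function $c\colon(\partial P[J])_{J'}\to\FF_2$ and a $J'$-cell $y$ of $\cK X$, put
\[
(\gamma c)(y)~=~\begin{cases}c(\varepsilon y)&\text{if $\varepsilon y$ has length one,}\\0&\text{otherwise.}\end{cases}
\]
This is a derivation of $(\cK X)_{J'}$, since a composite in $X$ has length one exactly when one factor has length one and the other is an identity. It depends only on $\varepsilon y$, so it is a cocycle in the resolution direction. The construction also commutes with the cofaces in $J'$. We thus have a map of multicomplexes
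\[
\gamma\colon C^*(\partial P[J];\FF_2)~\longrightarrow~T^*(X;M).
\]

If $|J'|<t$, then $j'_i<j_i$ for some $i$, so every $J'$-cell of $P[J]$ lies in $\partial P[J]$. On the $J'$-th column, $\gamma$ is therefore the composite
\[
\Der(X_{J'};M)~\longrightarrow~B^*(X_{J'};M)~\xrightarrow{\ \alpha\ }~\Tot B^*((\cK_\bullet X)_{J'};M).
\]
The first map is a quasi-isomorphism since $X_{J'}$ is free. The second is one by the induction hypothesis and the first paragraph. By Lemma \ref{lcolumn},
\[
H^{t-1}(\partial P[J];\FF_2)~\longrightarrow~H^{t-1}T^*(X;M)
\]
is injective. Since $t-1\le N$, the target is isomorphic to $H^{t-1}(\mathrm{pt};\FF_2)$. By Lemma \ref{lgrid}(c) the source has twice as many elements, a contradiction. So $X$ is projective, and (1) follows from Lemma \ref{lproj}(c).
\end{proof}

\begin{corollary}\label{cres}
The map $\diag\cK_\bullet X\to\diag X$ is a weak equivalence for all $X\in\cT$ if and only if the counit is always surjective on cells of every multidegree.
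\end{corollary}

\begin{proof}
If the counit is surjective, then $(\cK_\bullet X)_J\to X_J$ is a weak equivalence for each $J$, hence so is the map of diagonals. Conversely, if the map of diagonals is a weak equivalence, then $\alpha$ is a quasi-isomorphism by Lemma \ref{lcochain}(a), and Proposition \ref{pdescent} applies.
\end{proof}

\begin{theorem}\label{tclass}
Conditions \emph{(i)} and \emph{(ii)} of Theorem A are equivalent. When they hold, $\alpha$ and $\beta$ induce isomorphisms in degrees $\le N$.
\end{theorem}

\begin{proof}
Each of the two conditions implies that $\HAQ^s(\cK X;-)=0$ for $1\le s\le N$ and all $X$. For (i), this follows from Lemma \ref{lproj}(b) applied to $Y=\cK X$.

Given this vanishing, rows $1$ to $N$ of the spectral sequence
\[
E_2^{s,t}~=~\pi^s\HAQ^t(\cK_\bullet X;M)~\Longrightarrow~H^{s+t}T^*(X;M)
\]
are zero. So the edge map $\beta\colon H^s_\cK(X;M)\to H^sT^*(X;M)$ is bijective for $s\le N$. Condition (i) then becomes condition (3) of Proposition \ref{pdescent}, and (ii) becomes condition (1).
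\end{proof}

\begin{para}{Grid comonads}\label{sgrid}
Let $\Lambda$ be a nonempty set of multi-indices, with entries $\omega$ allowed. Send $X\in\cT$ to the family of $\cO$-graphs
\[
\Gamma_J(a,b)~=~\Hom(P[J],X(a,b))\qquad(J\in\Lambda).
\]
By Lemma \ref{lgrid}(b), this functor has the left adjoint $(\Gamma_J)\mapsto F(\coprod_J\Gamma_J\times P[J])$. We denote the resulting comonad by $\cK_\Lambda$. When $\Lambda=\{(m,\dots,m)\}$ we write $\cK_m$; from now on a numerical subscript on $\cK$ always has this meaning.
\end{para}

\begin{corollary}\label{cgrid}
The comonad $\cK_\Lambda$ computes Andr\'e-Quillen cohomology in all degrees $\le N$ if and only if every $J$ with $|J|\le N+1$ lies below a member of $\Lambda$. In particular:
\begin{itemize}
\item[(a)] $\cK_m$ computes it in all degrees $<m$, and for finite $m$ it does not do so in degree $m$.
\item[(b)] For $\Lambda=\{J:|J|\le N+1\}$, $\cK_\Lambda$ computes it in degrees $\le N$, and its projectives are projective for every other comonad which does so.
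\end{itemize}
\end{corollary}

\begin{proof}
Grids are contractible, so $\HAQ^s(\cK_\Lambda X;-)=0$ for $s>0$ by Lemma \ref{lcochain}(b,c). If $J\le J'\in\Lambda$, then $P[J]$ is a retract of $P[J']$, so the counit is surjective on $J$-cells.

Conversely, suppose that the tautological cell of $F_{ab}P[J]$ lifts to a word in $\cK_\Lambda F_{ab}P[J]$. One letter of this word maps to the tautological cell, and the others map to identities. That letter exhibits $P[J]$ as a retract of some $P[J']$ with $J'\in\Lambda$, so $J\le J'$. Theorem \ref{tclass} now gives the first assertion, and hence (a).

In (b), let $\cK$ be another such comonad, and let $Y=\cK_\Lambda X$. Then $Y$ is free on cells of total degree $\le N+1$. These lift to $\cK Y$ by Theorem \ref{tclass}. So $Y$ and its retracts are projective for $\cK$.
\end{proof}

The need for large generating objects is not special to grids.

\begin{corollary}
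Suppose that $\cO$ has at least two elements, and let $k\ge1$. Assume that each $\cK X$ is a coproduct in $\cT$ of objects $Y$ for which the category $Y_{(0,\dots,0)}$ is generated by at most $k$ morphisms. If $\cK$ computes Andr\'e-Quillen cohomology in all degrees $\le N$, then $N\le k-2$. For $n=1$ and $k\ge2$, this bound is attained by $\cK_{k-1}$.
\end{corollary}

\begin{proof}
Take $a\ne b$, $J=(k,0,\dots,0)$, and $X=F_{ab}P[J]$. Each summand $Y$ of $\cK X$ hits at most $k$ of the $k+1$ vertices of $X(a,b)$. So it maps into $F_{ab}P_i$ for some $i$, where $P_i\subset P[J]$ omits the vertex $i$. The counit therefore factors through $F_{ab}(\coprod_iP_i)$, and misses the tautological cell. By Theorem \ref{tclass}, $N+1<k$. The last assertion is Corollary \ref{cgrid}(a).
\end{proof}

\section{Andr\'e-Quillen cohomology via ordinary categories}\label{sord}

We now absorb the higher cells of $X$ into the morphisms of an ordinary category. Fix $1\le m\le\omega$, and put
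\[
Q~=~P[m,\dots,m],\qquad A~=~\End(Q).
\]
For a grid $R$, let $X_R$ be the $\cO$-category with $X_R(a,b)=\Hom(R,X(a,b))$. We write its pointwise composition as $g\cdot f$, and precomposition with a map of grids $\varphi$ as $f\varphi$. For finite $J$ we have $X_{P[J]}=X_J$.

\begin{definition}
For $X\in\cT$, let $W=W_mX$ be the $\cO$-category with
\[
W(a,b)~=~A\times\Hom(Q,X(a,b)),\qquad(\psi,g)(\varphi,f)~=~(\psi\varphi,\ (g\varphi)\cdot f).
\]
For a module $M$ over $X$ and $f\in X_Q(a,b)$, let $M(f)$ be the group of lifts of $f$ to $M(a,b)$. This is a natural system on $X_Q$. We define one on $W$ by $M(\varphi,f):=M(f)$, with
\[
(\psi,g)\cdot x~=~(g\varphi)\cdot x,\qquad y\cdot(\varphi,f)~=~(y\varphi)\cdot f
\]
for $x\in M(\varphi,f)$ and $y\in M(\psi,g)$.
\end{definition}

Since $Q$ is contractible, evaluation at any vertex identifies $M(f)$ with a fibre of $M$. Hence restriction $M(f)\to M(f\varphi)$ is an isomorphism for every $\varphi\in A$.

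To compare $W$ with $X$, let $Z_R$ be the following category, for any grid $R$. Its objects are pairs $(a,x)$ with $a\in\cO$ and $x\colon R\to Q$. Each $(\varphi,f)\in W(a,b)$ gives one morphism $(a,x)\to(b,\varphi x)$. There are functors
\[
W~\xleftarrow{\ \pi\ }~Z_R~\xrightarrow{\ \rho\ }~X_R,
\]
natural in $R$ and $X$, which send this morphism to $(\varphi,f)$ and to $fx$, respectively. A string in $Z_R$ is determined by its image in $W$ and its first object, so $N_pZ_R=N_pW\times\Hom(R,Q)$.

\begin{lemma}\label{lretract}
If $R$ is a retract of $Q$, then $\rho$ has a section $\iota$, and there is a natural transformation $\tau\colon\iota\rho\to\mathrm{Id}$ with components of the form $(\varphi,1_a)$. In particular, $\rho\tau$ is the identity.
\end{lemma}

\begin{proof}
Choose $i\colon R\to Q$ and $r\colon Q\to R$ with $ri=1$. Put $\iota(a)=(a,i)$ and $\iota(h)=(1,hr)$, and let
\[
\tau_{(a,x)}~=~(xr,1_a)\colon(a,i)\to(a,x).
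\]
Then $\rho\iota=\mathrm{Id}$. For $u=(\varphi,f)\colon(a,x)\to(b,\varphi x)$, both $u\circ\tau_{(a,x)}$ and $\tau_{(b,\varphi x)}\circ\iota\rho(u)$ equal $(\varphi xr,fxr)$.
\end{proof}

\begin{theorem}\label{texact}
For all $X\in\cT$, all modules $M$, and all $s\ge0$, there is a natural isomorphism
\[
H^s_{\cK_m}(X;M)~\cong~\HAQ^s(W_mX;M).
\]
\end{theorem}

\begin{proof}
The monoid $A$ acts on the right on $Z_Q$ and $X_Q$, by naturality in $R=Q$. The functor $\pi$ is invariant and $\rho$ is equivariant. Form the bar constructions $Z_Q\times A^\bullet$ and $X_Q\times A^\bullet$, which are simplicial objects in categories. The restriction isomorphisms $M(f)\to M(fx)$ identify $\pi^*M$ with $\rho^*M$, compatibly with the action. So we have cochain maps
\[
B^*(W;M)~\xrightarrow{\ \pi^*\ }~\Tot B^*(Z_Q\times A^\bullet;M)~\xleftarrow{\ \rho^*\ }~\Tot B^*(X_Q\times A^\bullet;M).
\]
Call the last complex $U^*(X)$. It is the complex of cochains of the monoid $A$ with values in $B^*(X_Q;M)$.

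\emph{Step 1: $\pi^*$ is a quasi-isomorphism.} For each $p$ we have $N_p(Z_Q\times A^\bullet)=N_pW\times EA$. Here $EA$ is the bar construction of $A$ acting on itself, which is contractible. The coefficients are pulled back from the set $N_pW$, and the claim follows.

\emph{Step 2: $\rho^*$ is a quasi-isomorphism.} By Lemma \ref{lretract}, the nerve of $Z_Q$ deformation retracts onto that of $X_Q$ by a simplicial homotopy \emph{over} the nerve of $X_Q$. The coefficients are pulled back from $X_Q$, so the prism formula gives a chain homotopy. Thus $\CBW^*(X_Q;M)\to\CBW^*(Z_Q;M)$ is a homotopy equivalence, and $\rho^*$ is a quasi-isomorphism with $\CBW^*$ in place of $B^*$.

It remains to remove the terms $\CBW^0$. On these, $\rho^*$ is the map $C^*(BA;L)\to C^*(EA;L)$ with constant coefficients $L=\prod_aM(1_a)$. A constant map $c\in A$ satisfies $c\varphi=c$ for all $\varphi$. It therefore defines a natural transformation from the identity of the one-object category $A$ to the trivial functor, so $BA$ is contractible. Hence $\rho^*$ is a quasi-isomorphism on the terms $\CBW^0$, and the five lemma completes the step.

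\emph{Step 3: $U^*(X)$ computes $H^*_{\cK}(X;M)$ for $\cK=\cK_m$.} Consider the natural maps
\[
U^*(X)~\longrightarrow~\Tot U^*(\cK_\bullet X)~\longleftarrow~\Hom(\cK_\bullet X,M),
\]
where a lift $\sigma$ is sent to the $A$-invariant derivation $f\mapsto\sigma f$. Each $F_{ab}Q$ is projective, so $(\cK_\bullet X)_Q\to X_Q$ is a weak equivalence on mapping spaces. By Lemma \ref{lcochain}(a), the first map is a quasi-isomorphism.

Each term of $\cK_\bullet X$ has the form $Y=F(\Gamma\times Q)$ for an $\cO$-graph $\Gamma$. Since $Q$ is connected, $\Hom(Q,-)$ preserves disjoint unions as well as products, so $Y_Q=F(\Gamma\times A)$. Thus $B^*(Y_Q;M)$ has cohomology only in degree zero, where it is
\[
\prod_{(e,\varphi)\in\Gamma\times A}M(e\varphi)~\cong~\Map\Bigl(A,\ \prod_{e\in\Gamma}M(e)\Bigr).
\]
This is a coinduced $A$-module. Hence $U^*(Y)$ has cohomology only in degree zero, where it is $\prod_eM(e)=\Hom(Y,M)$. So the second map is a quasi-isomorphism too.
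\end{proof}

Combining this with Corollary \ref{cgrid}(a), we obtain:

\begin{corollary}\label{cord}
There are natural isomorphisms $\HAQ^s(X;M)\cong\HAQ^s(W_mX;M)$ for $s<m$. For finite $m$, the two groups differ in degree $m$ for some $X$ and $M$. In particular,
\[
\HAQ^0(X;M)\cong\Der(W_\omega X;M),\qquad\HAQ^s(X;M)\cong H^{s+1}_{\mathrm{BW}}(W_\omega X;M)\quad(s\ge1).
\]
\end{corollary}

For finite $m$ the monoid $A$ is finite and $X_Q=X_{(m,\dots,m)}$. So $W_mX$ is finite whenever the latter category is.

\begin{para}{Spectral coefficients}
Let $\cX$ be the $\infty$-category presented by $\diag X$. A \emph{parametrized spectrum} over $\cX$ is a spectrum object $E=(E_k)$ in $(\mathrm{Cat}_\infty)_{/\cX}$. For any functor $\mathcal Y\to\cX$, the spaces $\Map_{/\cX}(\mathcal Y,E_k)$ form a spectrum. Its homotopy group $\pi_{-s}$ is the Quillen cohomology group $H^s_{\mathrm Q}(\mathcal Y;E)$ of \cite{HNP}, in which the object set is not fixed.

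We use the following standard fact (see \cite{Be,JT}). The colimit-preserving functor from simplicial spaces to $\mathrm{Cat}_\infty$ which extends $[p]\mapsto[p]$ sends the nerve $[p]\mapsto N_pY$ of a simplicial category $Y$ to the $\infty$-category presented by $Y$.
\end{para}

\begin{theorem}\label{tloc}
There is a natural functor $W_\omega X\to\cX$, taking each object to itself, which exhibits $\cX$ as the localization of $W_\omega X$ at the morphisms $(\varphi,1_a)$. It induces isomorphisms
\[
H^s_{\mathrm Q}(\cX;E)~\cong~H^s_{\mathrm Q}(W_\omega X;E)
\]
for all $s\in\ZZ$ and all parametrized spectra $E$ over $\cX$.
\end{theorem}

\begin{proof}
Write $W=W_\omega X$ and $Z_J=Z_{P[J]}$. For each $p$, the $n$-fold simplicial set $J\mapsto N_pZ_J$ is $N_pW\times Q$, which is weakly equivalent to the set $N_pW$. The diagonal of an $n$-fold simplicial set is its homotopy colimit. So the fact just recalled gives equivalences
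\[
\colim_JZ_J~\simeq~W\qquad\text{and}\qquad\colim_JX_J~\simeq~\cX
\]
in $\mathrm{Cat}_\infty$. The functors $\rho\colon Z_J\to X_J$ thus induce a functor $W\to\cX$.

Let $\cE$ be an $\infty$-category. Write $\Fun'$ for the full subcategory of functors which invert all morphisms $(\varphi,1_a)$. Every $P[J]$ is a retract of $Q$, since $m=\omega$. By Lemma \ref{lretract}, $\rho^*\colon\Fun(X_J,\cE)\to\Fun'(Z_J,\cE)$ is therefore an equivalence, with inverse $\iota^*$. Passing to the limit over $J$ gives $\Fun(\cX,\cE)\simeq\Fun'(W,\cE)$, which is the first assertion.

In particular, $\Map(\cX,\cE)\to\Map(W,\cE)$ is an inclusion of components for every $\cE$. Hence so is
\[
\Map_{/\cX}(\cX,E_k)~\longrightarrow~\Map_{/\cX}(W,E_k)
\]
for every $k$. The $k$-th of these maps is obtained by looping the $(k+1)$-st, so it is an equivalence.
\end{proof}

\begin{remark}\label{rsharp}
The functor $W_\omega$ changes the homotopy category, and this cannot be avoided. For a simplicial monoid $Y$ and constant coefficients $L$, Lemma \ref{lcochain}(c) gives $\HAQ^t(Y;L)=H^{t+1}(BY;L)$. Let $X$ be the simplicial group $K(\ZZ,s)$, with $s\ge1$. Suppose that $Y$ is connected and has the same cohomology as $X$ in degrees $\le s$, for all $L$. Then $BY$ is simply connected, and the Hurewicz theorem gives $\pi_sY=\pi_{s+1}BY\ne0$. So a model with the same objects and homotopy category as $X$ cannot be enriched in $n$-types for any $n<s$.
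\end{remark}

\section{The comonad of Blanc and Paoli}\label{sbp}

We now restrict to the track case. The comonad of \cite[\S2]{BP24} comes from the functor sending $X$ to the underlying graph of $X_{(1,\dots,1)}$, and its left adjoint. By Lemma \ref{lgrid}(a) and the uniqueness of adjoints, it is $\cK_1$. For $n=1$ it is the comonad of \cite{BP19}.

By Theorem \ref{texact}, its cohomology with coefficients in a module is that of the ordinary category $W_1X$. Its counit is not always surjective in multidegree $(2,0,\dots,0)$, by the proof of Corollary \ref{cgrid}. So by Corollary \ref{cres} it does not in general produce a resolution, contrary to what is stated in \cite[\S2]{BP24}.

The isomorphism \eqref{eqbp} involves a shift in degree and a different coefficient object, so Theorem A does not apply to it. We do not classify the comonads which admit such shifted comparisons. However, no $\cK_m$ with $m$ finite admits one, as the next proposition shows.

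Let $a\ne b$ in $\cO$. For a group $G$, let $X_G=F_{ab}(BG)$, with the nerve $BG$ placed in the first direction. This is an $n$-track category. Let $M$ be the module which is $\ZZ$ on $X_G(a,b)$ and zero on the identities. Then $\HAQ^s(X_G;M)=H^s(G;\ZZ)$ by Lemma \ref{lcochain}(b,c).

\begin{proposition}\label{pvanish}
If $G$ is torsion-free and $m$ is finite, then $H^s_{\cK_m}(X_G;E)=0$ for all $s>m$ and every abelian group object $E$ over $X_G$.
\end{proposition}

\begin{proof}
Write $\cK=\cK_m$ and $X=X_G$, and let $Q$ and $A$ be as in Section \ref{sord}. For $S\subseteq G$, let $P_S$ be the indiscrete groupoid on $S$, placed in the first direction. Thus $BG=P_G/G$. Put
\[
Y_q~=~F_{ab}\Bigl(\Bigl(\coprod_{S_0\subseteq\dots\subseteq S_q}P_{S_0}\Bigr)\Big/G\Bigr),
\]
where the $S_i$ are nonempty subsets of $G$ with at most $m+1$ elements. This is a simplicial object over $X$.

Since $G$ is torsion-free, it acts freely on its nonempty finite subsets. So $Y_q$ is free on a disjoint union of retracts of $Q$, and is projective. We have $\Hom(Q,BG)=\Map([m],G)/G$. The fibre of
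\[
\Hom(Q,Y_\bullet(a,b))~\longrightarrow~\Hom(Q,BG)
\]
over the orbit of $x\colon[m]\to G$ is the nerve of the poset of those $S$ which contain the image of $x$. This poset has a least element. Hence $(Y_\bullet)_Q\to X_Q$ is a weak equivalence on mapping spaces. Since $(\cK Y)_Q=F(Y_Q\times A)$ for any $Y$, induction shows that the same holds for $(\cK^pY_\bullet)_Q\to(\cK^pX)_Q$, for all $p\ge0$.

Now consider the double complex $\Hom(\cK^{p+1}Y_q,E)$. By Lemma \ref{lproj}(b), its total cohomology is $\pi^*\Hom(Y_\bullet,E)$. On the other hand, $\Hom(\cK^{p+1}Y_q,E)$ is a product indexed by the morphisms of $(\cK^pY_q)_Q$, and each factor depends only on the image of that morphism in $X_Q$. So its cohomology in the $q$-direction is $\Hom(\cK^{p+1}X,E)$, concentrated in degree zero. Therefore
\[
H^*_\cK(X;E)~\cong~\pi^*\Hom(Y_\bullet,E).
\]
The normalized cochains on the right are indexed by orbits of strictly increasing chains, and there are none for $q>m$.
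\end{proof}

\begin{corollary}\label{cfail}
For every $n\ge1$ and $s>1$, the isomorphism \eqref{eqbp} fails for $X=X_G$ with $G=\ZZ^{s+1}$.
\end{corollary}

\begin{proof}
The replacement $S(X)$ in \cite[\S4]{BP24} is required to be $n$-equivalent to $X$, and to have a free category as the discretization of its part of degree zero in the first direction. For $X_G$ that category is free on one arrow, so we may take $S(X)=X$. The group $H^s_{\mathrm{Alg}}(X;M)$ is $H^s_{\cK_1}(X;E)$ for an abelian group object $E$ over $X$. It vanishes by Proposition \ref{pvanish}, while
\[
\HAQ^{s+1}(X;M)~=~H^{s+1}(\ZZ^{s+1};\ZZ)~=~\ZZ.\qedhere
\]
\end{proof}

With $W_\omega X$ in place of $S(X)$, and the module itself as coefficients, the same comonad does give the right answer, with no shift or restriction on the degree.

\begin{corollary}\label{crescue}
Let $X$ be a simplicial category or an $n$-track category, and regard $W_\omega X$ as a constant $n$-track category. Then
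\[
H^s_{\cK_1}(W_\omega X;M)~\cong~\HAQ^s(X;M)
\]
naturally, for every module $M$ over $X$ and every $s\ge0$.
\end{corollary}

\begin{proof}
Let $C$ be a constant $n$-track category, and take $m=1$ in the proof of Theorem \ref{texact}. Then $C_Q=C$, with trivial $A$-action. By Step 3, $H^*_{\cK_1}(C;M)$ is computed by the cochains of $BA$ with constant coefficients $B^*(C;M)$. As $BA$ is contractible, this gives $\HAQ^*(C;M)$. Now take $C=W_\omega X$ and apply Corollary \ref{cord}.
\end{proof}

\end{document}
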